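\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SC}{\mathcal S\mathrm{Curr}}
\newcommand{\CG}{\mathfrak C(G)}
\newcommand{\FG}{\mathcal F(G)}
\newcommand{\DD}{\mathcal D}
\newcommand{\cd}{\operatorname{cd}_{\Q}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sp}{\mathrm{Sp}}
\def\epsilon{\varepsilon}

\title{Density of rational subset currents on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rational subset currents are dense in the space of all subset currents on a free group (Kapovich--Nagnibeda) and on a surface group (Sasaki). We prove density for all closed hyperbolic $3$-manifold groups and all hyperbolic groups $F_N\rtimes\Z$. More generally, for a non-elementary cubulated hyperbolic group, the rational currents of free quasiconvex subgroups are dense if and only if every quasiconvex subgroup has vanishing second $L^2$-Betti number. We also show that density fails for hyperbolic groups in general, answering three questions of Sasaki. It fails for every infinite hyperbolic group with property~(T). For cocompact lattices in $\Sp(n,1)$, $n\ge3$, and for some $2$-dimensional groups, even finite sums of rational currents are not dense.
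\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Bonahon's geodesic currents \cite{Bo86} complete the set of weighted closed curves on a surface to a locally compact cone. In \cite{Bo91} he showed that the same holds for every non-elementary word-hyperbolic group $G$: weighted conjugacy classes of elements are dense among the invariant locally finite measures on pairs of points of $\partial G$.

Kapovich and Nagnibeda \cite{KN} replaced pairs of points by arbitrary closed subsets of $\partial G$, and obtained the space $\SC(G)$ of \emph{subset currents}. An infinite quasiconvex subgroup $H\le G$ has a \emph{counting current} $\eta_H\in\SC(G)$, whose nonnegative multiples are called \emph{rational}. The main theorem of \cite{KN} says that rational currents are dense when $G$ is free; another proof is in \cite{Ka17}. Sasaki \cite{Sa} extended it to surface groups and to finite-index overgroups of groups for which it holds. He also raised three questions about a general hyperbolic group. Are the rational currents dense? Is their $\mathbb R_{\ge0}$-linear span dense? Are they dense in that span? To our knowledge no further case has been decided; see \cite{Ka26} for a recent account.

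Call $c\eta_H$ a \emph{free rational current} if $H$ is free. Our first result (Theorem~\ref{thm:main}) determines when these currents are dense for a non-elementary hyperbolic group $G$ acting geometrically on a CAT(0) cube complex:
\[
\text{free rational currents are dense}\iff b_2^{(2)}(H)=0\text{ for every quasiconvex }H\le G.
\]
The forward implication holds without cubulation. It follows (Corollary~\ref{cor:examples}) that rational currents are dense for all non-elementary convex cocompact Kleinian groups, including closed hyperbolic $3$-manifold groups, for hyperbolic groups $F_N\rtimes\Z$, and for non-elementary one-relator groups with torsion.

Our second result is that all three of Sasaki's questions have negative answers. If $G$ is infinite and has property (T), then rational currents are not dense in their span (Theorem~\ref{thm:T}). If $G$ is a cocompact lattice in $\Sp(n,1)$ with $n\ge 3$, then the span is not dense either, and the same happens for some $2$-dimensional groups (Theorem~\ref{thm:span}). We do not decide whether all rational currents, free or not, are dense for the remaining cubulated groups; see Section~\ref{sec:problems}.

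The proof of density has two parts. In Section~\ref{sec:inter} we show that, in any non-elementary hyperbolic group, it suffices to approximate the single current $\eta_G$ by free rational currents. The idea of exhausting the group by free subgroups is Sasaki's, for surfaces. Here it is carried out by intersecting currents, using mass transport \cite{BLPS} and an argument about invariant ends of the kind used by Adams \cite{Ad}. The theorem of \cite{KN} is then applied inside the free subgroups.

In Section~\ref{sec:pieces} we construct these subgroups, by cutting covers of a special cube complex along sparse families of hyperplanes. Kielak \cite{Ki} used series rings to exploit the vanishing of $L^2$-Betti numbers, and Fisher \cite{Fi} and Fisher--Klinge \cite{FK} used them to find normal subgroups of smaller cohomological dimension. We follow that strategy, but need subgroups that are quasiconvex and whose cores have small boundary. For closed hyperbolic $3$-manifolds, covers with free fundamental group and small Cheeger constant were already known \cite{LLR,Bow}. Bowen \cite{Bow} showed that $L^2$-Betti numbers obstruct such covers in higher dimensions, and our converse implication is a version of his result. The non-density of the span rests on an obstruction to property FD that goes back to Lubotzky and Shalom \cite{LS}. A related coding of group actions by subset currents appears in \cite{Ka26}.

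\section{Background}\label{sec:background}

\subsection{Subset currents}

Except in Subsection~\ref{subsec:cubes} and Section~\ref{sec:pieces}, $G$ is a non-elementary hyperbolic group with a word metric $d$. We also fix a compatible metric on the compactification $\overline G=G\cup\partial G$. Let $\CG$ be the space of closed subsets of $\partial G$ with at least two points, with the Hausdorff topology. The sets
\[
K_r=\{S\in\CG:\diam S\ge r\},\qquad r>0,
\]
are compact, and every compact subset of $\CG$ lies in one of them. The space $\SC(G)$ consists of the $G$-invariant locally finite Borel measures on $\CG$. It carries the weak-$*$ topology, which is metrizable.

For an infinite quasiconvex subgroup $H$ with limit set $\Lambda H=\partial H$, put
\[
\eta_H=\sum_{gH\in G/H}\delta_{g\Lambda H},\qquad\qquad \iota_H(\mu)=\sum_{gH\in G/H}g_*\mu\quad\text{for }\mu\in\SC(H).
\]
Only finitely many cosets have $g\Lambda H\in K_r$. Hence $\eta_H\in\SC(G)$, and $\iota_H:\SC(H)\to\SC(G)$ is continuous and linear \cite{Sa}. The map $\iota_H$ takes counting currents to counting currents, and $\iota_{H'}$ factors through $\iota_H$ when $H'\le H$. Note that $\eta_G$ is the unit mass at the point $\partial G\in\CG$.

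Let $\FG$ be the closure of the set of free rational currents. We use three known results.

\begin{thm}\label{thm:known}\
\begin{enumerate}
\item \cite{KN} Rational currents are dense in $\SC(F)$ for $F$ free of finite rank. Hence $\iota_H(\SC(H))\subseteq\FG$ for every nontrivial free quasiconvex $H\le G$.
\item \cite{Bo91} A current carried by the two-point sets is a limit of currents $c\,\eta_{\langle g\rangle}$.
\item \cite{Gi} Let $H,H'\le G$ be quasiconvex with $H\cap H'=1$. There is $C$ with the following property. If $H_1\le H$ and $H_1'\le H'$ are quasiconvex and have no nontrivial elements shorter than $C$, then they generate a quasiconvex free product $H_1*H_1'$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:folner}
Let $\nu_n\to\nu$ in $\SC(G)$. Let $K$ be a compact neighborhood of the point $\partial G\in\CG$ such that $\nu|_K=\eta_G$. Then $\nu_n(K)\to1$ and $\nu_n(K\triangle\gamma K)\to0$ for each $\gamma\in G$. If $\nu_n=c_n\eta_{H_n}$, then the finite sets $F_n=\{gH_n:g\Lambda H_n\in K\}$ satisfy $\#(F_n\triangle\gamma F_n)/\#F_n\to0$.
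\end{lem}

\begin{proof}
The point $\partial G$ is interior to both $K$ and $\gamma K$, and it carries all the $\nu$-mass of their union. So $K$ and $K\triangle\gamma K$ are relatively compact sets with $\nu$-null boundary, of measure $1$ and $0$ respectively.
\end{proof}

\subsection{Hulls and mass transport}

For $S\in\CG$ let $W(S)\subseteq G$ be the set of vertices on bi-infinite geodesics with both ends in $S$. The set $\{S:1\in W(S)\}$ is compact, and the closure of $W(S)$ in $\overline G$ is $W(S)\cup S$.

Fix a constant $D$ with the following standard properties. Geodesic rays with the same origin and endpoint are $D$-close at equal times. Rays with the same endpoint eventually lie in the $D$-neighborhoods of each other. Any three distinct boundary points have a \emph{center}, that is, a vertex within $D$ of a geodesic joining each pair. If centers of triples $(a_i,b_i,c_i)$ converge to $\xi\in\partial G$, then along a subsequence two of the three sequences converge to $\xi$.

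Let $\lambda$ be a $G$-invariant measure on a $G$-space $\Omega$, and let $\Phi:\Omega\times G\times G\to[0,\infty)$ be measurable and diagonally invariant. Since $\Phi(\omega,1,y)=\Phi(y^{-1}\omega,y^{-1},1)$, we have the \emph{mass transport principle}
\[
\int\sum_y\Phi(\omega,1,y)\,d\lambda=\int\sum_x\Phi(\omega,x,1)\,d\lambda .
\]
We call $\Phi(\omega,x,y)$ the mass sent from $x$ to $y$.

\subsection{Special cube complexes}\label{subsec:cubes}

By a \emph{special complex} we mean a compact connected nonpositively curved cube complex $X$ with a local isometry to the Salvetti complex of a right-angled Artin group $A$ \cite{HW}. Its edges are oriented and labelled by generators of $A$. The edges at a corner of a cube have distinct commuting labels. We regard $G=\pi_1X$ as a subgroup of $A$ and the vertex set $V\widetilde X$ as a subset of $A$, so that an edge with label $a$ runs from $g$ to $ga$. By Agol's theorem \cite{Ag} and \cite{HW}, a hyperbolic group that acts geometrically on a CAT(0) cube complex is \emph{virtually compact special}: it has a finite-index subgroup of the form $\pi_1X$.

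\begin{defn}[Pieces]
A \emph{piece} of $X$ is a compact connected nonpositively curved cube complex $Y$ with a combinatorial local isometry $Y\to X$. A \emph{boundary vertex} of $Y$ is one at which the map of links is not onto. We write $\beta(Y/X)$ for the proportion of boundary vertices in $VY$.
\end{defn}

A piece is again a special complex, and a piece of a piece is a piece. The group $H=\pi_1Y$ embeds in $G$, and $\widetilde Y$ embeds in $\widetilde X$ as a convex subcomplex. The translates $g\widetilde Y$ are the \emph{elevations} of $Y$. If $G$ is hyperbolic then $H$ is quasiconvex. For $x\in V\widetilde X$ put
\[
F_Y(x)=\{gH\in G/H: x\in g\widetilde Y\}.
\]
This set is in bijection with the set of vertices of $Y$ lying over the image of $x$ in $X$. Also $\gamma F_Y(x)=F_Y(\gamma x)$ for $\gamma\in G$.

\begin{lem}\label{lem:equi}
Let $Y_n$ be pieces of $X$ with $\beta(Y_n/X)\to0$. For all $x,x'\in V\widetilde X$,
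\[
\frac{\#(F_{Y_n}(x)\triangle F_{Y_n}(x'))}{\#VY_n}\to0,\qquad \frac{\#F_{Y_n}(x)}{\#VY_n}\to\frac1{\#VX}.
\]
Consequently, if $X$ is itself a piece of $X'$, then $\limsup\beta(Y_n/X')\le\beta(X/X')$.
\end{lem}

\begin{proof}
If $x$ and $x'$ are adjacent, each element of $F_{Y_n}(x)\setminus F_{Y_n}(x')$ corresponds to a boundary vertex. Summing along a path gives the first limit, and the second follows from it. Finally, a boundary vertex of $Y_n\to X'$ either is one for $Y_n\to X$ or lies over one for $X\to X'$.
\end{proof}

\section{Intersections of subset currents}\label{sec:inter}

\subsection{Invariant random subsets of a random boundary set}

Let $\Omega$ be the space of pairs $(S,B)$, where $S\in\CG$ and $B$ is either a nonempty closed subset of $S$ or a one-point subset of $\overline G$. We use the Hausdorff topology in both coordinates. The projection $\Omega\to\CG$ is proper.

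\begin{lem}\label{lem:rigid}
Let $\lambda$ be a $G$-invariant locally finite measure on $\Omega$ such that $\#S\ge3$ almost everywhere. Then $B=S$ almost everywhere.
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that a nonempty set $E(\omega)\subseteq G$ is assigned, measurably and equivariantly, to each $\omega=(S,B)$ in an invariant Borel subset of $\Omega$. We claim that $S\subseteq\overline{E(\omega)}$ almost everywhere on that subset.

Let each $x\in W(S)$ divide a unit mass equally among its nearest points in $E=E(\omega)$. The integral of the mass sent by $1$ is at most $\lambda\{1\in W(S)\}<\infty$. So almost everywhere each vertex receives finite mass.

Suppose that $\xi\in S\setminus\overline E$, and choose distinct $x_i\in W(S)$ converging to $\xi$. There is $C$ such that the Gromov products satisfy $(x_i|y)_1\le C$ for all $y\in E$ and all large $i$. Thus $d(x_i,y)\ge|x_i|+|y|-2C$. Fix $y_0\in E$. Since $d(x_i,y_0)\le|x_i|+|y_0|$, the points of $E$ nearest to $x_i$ lie in the ball of radius $|y_0|+2C$ about $1$. This finite ball receives infinite mass, which proves the claim.

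\emph{Step 2.} On the set where $B$ is a point of $G$, take $E=B$; Step~1 shows that this set is null. On the set where $\#B\ge2$, take $E=W(B)$; Step~1 gives $B=S$. Next take $E$ to be the set of centers of triples in $S$. Then almost everywhere each point of $S$ is a limit of such centers, so $S$ has no isolated points.

\emph{Step 3.} It remains to show that the set where $B=\{\zeta\}$ with $\zeta\in\partial G$ is null. On this set, for $t\in\mathbb N$, let $\Phi_t(\omega,x,y)=1$ if
\[
d(x,W(S))\le D,\qquad d(x,y)=t,\qquad y\text{ lies on a geodesic ray from }x\text{ to }\zeta,
\]
and let $\Phi_t=0$ otherwise. The mass sent by a vertex is at most the size of a $D$-ball. So $\int\sum_x\Phi_t(\omega,x,1)\,d\lambda$ is bounded independently of $t$. By Fatou's lemma, almost everywhere
\[
\liminf_{t\to\infty}\sum_x\Phi_t(\omega,x,y)<\infty\quad\text{for every }y\in G.
\]
If $m$ distinct points of $S\setminus\{\zeta\}$ are joined to $\zeta$ by geodesics through $y$, then the sum is at least $m$ for all large $t$. Hence each $y$ lies on geodesics from $\zeta$ to only finitely many points of $S$.

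By Step~2 there are distinct $a_i\in S$ converging to some $a\in S\setminus\{\zeta\}$. Geodesics from $\zeta$ to the $a_i$ all meet a fixed ball, so infinitely many of them share a vertex. This is a contradiction.
\end{proof}

\subsection{Continuity of intersection at $\eta_G$}

For $\mu,\nu\in\SC(G)$, restrict $\mu\times\nu$ to the pairs with $\#(S\cap T)\ge2$, and let $\mu\cap\nu$ be its image under $(S,T)\mapsto S\cap T$. This is a current, because $(\mu\cap\nu)(K_r)\le\mu(K_r)\nu(K_r)$. The image of $\mu$ under $S\mapsto S\cap\Lambda H$, restricted in the same way, is a current $\mu_H\in\SC(H)$. By invariance of $\mu$,
\[
\mu\cap\eta_H=\iota_H(\mu_H).\tag{$*$}
\]

\begin{prop}\label{prop:cont}
Suppose that $\nu_n\to\eta_G$ and that $\mu$ gives no mass to the two-point sets. Then $\mu\cap\nu_n\to\mu$.
\end{prop}

\begin{proof}
Fix $f\in C_c(\CG)$. Choose $r<\diam\partial G$ so that $f$ is supported in $K=K_r$. By Lemma~\ref{lem:folner}, $\nu_n(K)\to1$, and the probability measures $p_n=\nu_n|_K/\nu_n(K)$ satisfy $\|\gamma p_n-p_n\|\to0$ in total variation for each $\gamma\in G$.

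To a pair $S,T\in\CG$ we assign a random set $B$. If $S\cap T\ne\emptyset$, put $B=S\cap T$. Otherwise $W(S)$ and $W(T)$ have no common accumulation point, so only finitely many vertices of $W(S)$ are nearest to $W(T)$. Let $B$ consist of one of them, chosen uniformly. This rule is equivariant. Let $\lambda_n$ be the distribution of $(S,B)\in\Omega$ when $(S,T)$ is distributed according to $\mu\times p_n$.

Each $\lambda_n$ projects to $\mu$, and the projection is proper. So every subsequence has a weak-$*$ limit point $\lambda$, which also projects to $\mu$. If $\varphi\in C_c(\Omega)$ is supported over $K_s$, then
\[
|(\gamma\lambda_n-\lambda_n)(\varphi)|\le\|\varphi\|_\infty\,\mu(K_s)\,\|\gamma p_n-p_n\|\to0 .
\]
Thus $\lambda$ is invariant. By Lemma~\ref{lem:rigid}, $\lambda$ is the image of $\mu$ under $S\mapsto(S,S)$. Hence the whole sequence $\lambda_n$ converges to this measure.

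Put $\varphi(S,B)=f(B)$ if $\#B\ge2$, and $\varphi(S,B)=0$ otherwise. Then $\varphi\in C_c(\Omega)$. Since $f(S\cap T)\neq0$ forces $T\in K$, we get
\[
(\mu\cap\nu_n)(f)=\nu_n(K)\,\lambda_n(\varphi)\to\mu(f).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:reduce}
If $\eta_G\in\FG$, then $\FG=\SC(G)$.
\end{thm}

\begin{proof}
Write a given current as $\mu'+\mu''$, where $\mu''$ is its restriction to the two-point sets. By Proposition~\ref{prop:cont} and $(*)$, $\mu'$ is a limit of currents $\iota_H(\nu)$ with $H$ free and quasiconvex. By Theorem~\ref{thm:known}(2), it now suffices to show that $\iota_H(\nu)+c\,\eta_{\langle g\rangle}\in\FG$ for every $g$ of infinite order.

If a nontrivial power of $g$ lies in $H$, this sum belongs to $\iota_H(\SC(H))$. Otherwise, since $H$ is residually finite, Theorem~\ref{thm:known}(3) gives a finite-index subgroup $H_1\le H$ and $m\ge1$ such that $J=H_1*\langle g^m\rangle$ is quasiconvex. The group $J$ is free, and
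\[
\iota_H(\nu)+c\,\eta_{\langle g\rangle}=\frac{1}{[H:H_1]}\,\iota_{H_1}(\nu)+\frac cm\,\eta_{\langle g^m\rangle}\in\iota_J(\SC(J)).
\]
In both cases Theorem~\ref{thm:known}(1) applies.
\end{proof}

\section{Free pieces with small boundary}\label{sec:pieces}

\begin{conv}
In this section $X$ is a special complex and $G=\pi_1X\le A$. We do not assume that $G$ is hyperbolic.
\end{conv}

\subsection{A tower of pieces}

Consider formal power series over $\Q$ in variables $x_a$, one for each generator $a$ of $A$, where $x_a$ and $x_b$ commute whenever $a$ and $b$ do. The rule $M(a)=\exp(x_a)$ embeds $A$ in the group of units. This is the Magnus embedding $a\mapsto1+x_a$ of \cite{DK}, followed by the automorphism $x_a\mapsto\exp(x_a)-1$.

Let $c_m(g)$ be the coefficient of the monomial $m$ in $M(g)$. If $m$ has degree $k$, then $c_m(g)\in\frac1{k!}\Z$. Let $N_k$ be the normal subgroup of those $g\in A$ for which $M(g)-1$ has no terms of degree at most $k$. Thus $N_0=A$ and $\bigcap_k N_k=1$.

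A monomial of positive degree is a \emph{pyramid} if all of its spellings end in the same letter. Any other monomial of positive degree can be written $m'x_ax_b$, with $a,b$ distinct and commuting. If $m$ is a pyramid ending in $x_a$, then $M(gb^{\pm1})=M(g)\exp(\pm x_b)$ gives
\[
c_m(gb^{\pm1})=c_m(g)\quad\text{for all $g\in A$ and all generators }b\ne a.\tag{$\dagger$}
\]

\begin{lem}\label{lem:pyr}
If $g\in N_{k-1}$ and $c_m(g)=0$ for all pyramids $m$ of degree $k$, then $g\in N_k$.
\end{lem}

\begin{proof}
The degree-$k$ part $z$ of $M(g)$ is also that of $\log M(g)$. By the Campbell--Hausdorff formula it is a Lie polynomial. The linear map
\[
\rho(x_{a_1}\cdots x_{a_k})=[x_{a_1},[x_{a_2},\dots,[x_{a_{k-1}},x_{a_k}]\cdots]]
\]
is well defined, because commuting variables have zero bracket and commuting adjoint actions. It kills every monomial that is not a pyramid, so $\rho(z)=0$. But $\rho(z)=kz$ by the Dynkin--Specht--Wever lemma.
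\end{proof}

\begin{lem}\label{lem:box}
Let $Y$ be a piece of $X$ with $\pi_1Y\le N_{k-1}$, and let $\epsilon>0$. There is a piece $Z$ of $Y$ with $\pi_1Z\le N_k$ and $\beta(Z/Y)<\epsilon$.
\end{lem}

\begin{proof}
Put $H=\pi_1Y$, and let $c=(c_m)$, where $m$ runs over the pyramids of degree $k$. We have $c(hg)=c(h)+c(g)$ for $h\in H$ and $g\in A$. By Lemma~\ref{lem:pyr}, the kernel of $c|_H$ is $H\cap N_k$. So $c$ descends to the vertices of the cover $Y'=(H\cap N_k)\backslash\widetilde Y$, where it is at most $\#VY$-to-one. There are finitely many $H$-orbits of edges, so $c$ changes by at most a constant $C$ along an edge, in the supremum norm.

Let $\Sigma_t\subseteq Y'$ be the union of the cubes all of whose vertices satisfy $\|c\|_\infty\le t$. Suppose that edges $e_1,\dots,e_j$ of $\Sigma_t$ at a vertex $v$ span a cube of $Y'$. Their labels are distinct and commute. By $(\dagger)$, the value of each $c_m$ at any vertex of the cube equals its value at $v$ or at the other end of some $e_i$. Hence the cube lies in $\Sigma_t$. So the components of $\Sigma_t$ are pieces of $Y$, and all their boundary vertices lie outside $\Sigma_{t-C}$.

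The number $\#V\Sigma_t$ is finite and grows at most polynomially in $t$. So $\#V\Sigma_{t-C}>(1-\epsilon)\#V\Sigma_t$ for some $t$. Then some component $Z$ of $\Sigma_t$ has $\beta(Z/Y)<\epsilon$.
\end{proof}

Lemmas~\ref{lem:box} and~\ref{lem:equi} give, by induction on $k$:

\begin{cor}\label{cor:tower}
For each $\epsilon>0$ there is a tower of pieces $X=Y_0\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots$ with $\pi_1Y_k\le N_k$ and $\beta(Y_k/X)<\epsilon$ for all $k$.
\end{cor}

\subsection{Thin series}

List the monomials in order of nondecreasing degree, and order $A$ lexicographically by the coefficients of $M(g)$. Multiplying $g$ and $g'$ by a common element, on either side, does not change the lowest homogeneous part of $M(g)-M(g')$. So this order is bi-invariant. It induces a bi-invariant order on each $A/N_k$, and the quotient maps are nondecreasing.

Let $\Q((G))$ be the Malcev--Neumann division ring of series $\sum_{g\in G} q_gg$ with well-ordered support. Let $\DD$ be the division subring generated by $\Q G$. We use the known formula
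\[
b_n^{(2)}(G)=\dim_\DD H_n\big(\DD\otimes_{\Q G}C_*(\widetilde X;\Q)\big).\tag{$\ddagger$}
\]
Indeed, $G$ is bi-orderable, hence locally indicable. So its Linnell ring, which computes $L^2$-Betti numbers, is a Hughes-free division ring of fractions of $\Q G$ \cite{JL}. The ring $\DD$ is also Hughes-free, and the two are isomorphic over $\Q G$ by Hughes' theorem \cite{Hu}.

\begin{defn}[Thin sets]
A sequence in $A$ is \emph{Cauchy} if its image in each $A/N_k$ is eventually constant. A subset of $A$ is \emph{thin} if it contains no Cauchy sequence of distinct elements.
\end{defn}

\begin{lem}\label{lem:thin}
Every element of $\DD$ has thin support.
\end{lem}

\begin{proof}
It suffices to show that the series with thin support form a division subring of $\Q((G))$. Finite sets are thin, and so are finite unions of thin sets.

Let $P,P'$ be thin and well-ordered. Suppose that $g_ig_i'$ is a Cauchy sequence of distinct elements, with $g_i\in P$ and $g_i'\in P'$. Passing to a subsequence, we may assume that both $g_i$ and $g'_i$ are nondecreasing. In $A/N_k$, a strict increase of either factor then strictly increases the product. So both sequences are Cauchy. By thinness they take finitely many values, a contradiction. Thus $PP'$ is thin.

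For inverses, factor out the leading term. It remains to treat $(1-u)^{-1}=\sum_j u^j$, where the support $P$ of $u$ is nonempty, thin, well-ordered, and consists of elements greater than $1$. Suppose that words $w_i$ in the alphabet $P$ represent a Cauchy sequence of distinct elements. By Higman's lemma we may pass to a subsequence in which each $w_i$ is dominated, letter by letter, by a subsequence of the letters of $w_{i+1}$.

Choose $k$ with $\min P\notin N_k$. Every letter is then greater than $1$ in $A/N_k$. So $w_{i+1}>w_i$ in $A/N_k$ whenever $w_{i+1}$ is longer than $w_i$. Hence the lengths are eventually equal to some $\ell$. This contradicts the thinness of $P^\ell$.
\end{proof}

\subsection{Lowering the cohomological dimension}

\begin{prop}\label{prop:drop}
Let $n\ge2$. Suppose that $\cd G\le n$ and $b^{(2)}_n(G)=0$. Then for each $\epsilon>0$ there is a piece $Y$ of $X$ with $\beta(Y/X)<\epsilon$ and $\cd\pi_1Y\le n-1$.
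\end{prop}

\begin{proof}
Let $C_*=C_*(\widetilde X;\Q)$. Since $\cd G\le n$, the module $C_n/\partial C_{n+1}$ is projective. So there is a projection of $C_n$ onto $\partial C_{n+1}$. It has the form $\partial h$, with $h:C_n\to C_{n+1}$ linear over $\Q G$. The map $\mathrm{id}-\partial h$ kills the boundaries. By $(\ddagger)$ it therefore kills all cycles of $\DD\otimes C_n$. Hence there is a $\DD$-linear map $s:\DD\otimes C_{n-1}\to\DD\otimes C_n$ with
\[
\sigma=\partial h\sigma+s\partial\sigma\quad\text{for every $n$-cube }\sigma.\tag{$\diamondsuit$}
\]
Choose orbit representatives of the $n$-cubes as a basis. Then elements of $\DD\otimes C_n$ are possibly infinite chains in $\widetilde X$, and $s(g\tau)=g\,s(\tau)$ for $g\in G$.

Choose $R$ so that every vertex of every cube of $h\sigma$ is within $R$ of $\sigma$, for all $\sigma$. For a subcomplex $Z$, let $Z^+$ be the union of the cubes all of whose vertices are within $R$ of $Z$. Take a tower $(Y_k)$ as in Corollary~\ref{cor:tower}. If $Z$ is an elevation of $Y_k$ and $\tau\subseteq Z$ is an $(n-1)$-cube, call $(\tau,Z)$ \emph{bad} if $s(\tau)$ involves infinitely many cubes of $Z^+$.

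\emph{We claim that some $Y_k$ has no bad pairs.} Suppose not. Badness is $G$-invariant, and there are finitely many orbits of cubes. Each elevation of $Y_{k+1}$ lies in one of $Y_k$, and enlarging $Z$ preserves badness. So a single cube $\tau$ belongs to a bad pair for every $k$. For each $k$, only finitely many elevations contain $\tau$. By K\"onig's lemma there are elevations $Z_1\supseteq Z_2\supseteq\cdots$ of $Y_1,Y_2,\dots$ such that every $(\tau,Z_k)$ is bad.

Choose distinct cubes $\sigma_k\subseteq Z_k^+$ occurring in $s(\tau)$. Infinitely many of them have the form $g_k\sigma$ for one basis cube $\sigma$. These $g_k$ lie in the support of a single element of $\DD$. A conjugate of $\pi_1Y_j$, which is contained in $N_j$, acts cocompactly on $Z_j^+$. So the $g_k$ with $k\ge j$ lie in finitely many cosets of $N_j$. A diagonal argument gives a Cauchy subsequence. This contradicts Lemma~\ref{lem:thin} and proves the claim.

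Let $Y=Y_k$ be as in the claim, and put $H=\pi_1Y$ and $Z=\widetilde Y$. Let $T$ denote restriction of chains to $Z^+$. The complex $C_*(Z)$ is a resolution of $\Q$, spanned by part of a $\Q H$-basis of $C_*$. So there is a $\Q H$-linear chain retraction $r:C_*\to C_*(Z)$. By the claim, $Ts$ takes cubes of $Z$ to finite chains. Thus $h'=rh$ and $s'=rTs$ are $\Q H$-linear maps on $C_n(Z)$ and $C_{n-1}(Z)$ respectively. Applying first $T$ and then $r$ to $(\diamondsuit)$ gives
\[
\mathrm{id}=\partial h'+s'\partial\quad\text{on }C_n(Z).
\]
So every $n$-cocycle $f$, with coefficients in any $\Q H$-module, equals the coboundary $fs'\partial$. Therefore $\cd H\le n-1$.
\end{proof}

\begin{thm}\label{thm:pieces}
Suppose that $b_2^{(2)}(\pi_1Y)=0$ for every piece $Y$ of $X$, or that $\cd G\le2$ and $b_2^{(2)}(G)=0$. Then for each $\epsilon>0$ there is a piece $Y$ of $X$ such that $\pi_1Y$ is free and $\beta(Y/X)<\epsilon$.
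\end{thm}

\begin{proof}
A torsion-free group with $\cd\le1$ is free \cite{Du}. So in the second case the theorem is Proposition~\ref{prop:drop} with $n=2$.

In the first case, we show that $b_n^{(2)}(\pi_1Y)=0$ for all pieces $Y$ and all $n\ge2$, by induction on the number of labels occurring in $Y$. This is clear if $Y$ is a point. Otherwise let $a$ be a label that occurs. Let $Y'$ be the union of the cubes with no edge labelled $a$, and let $W$ be the disjoint union of the hyperplanes dual to edges labelled $a$. The components of $Y'$ are pieces. So are those of $W$, after pushing them to the origins of their dual edges. None of these pieces uses the label $a$.

The chain complex of the pair $(Y,Y')$ is that of $W$, shifted by one. The exact sequence of the pair, and invariance of $L^2$-Betti numbers under induction \cite{Lu}, give
\[
b_n^{(2)}(Y)\le b_n^{(2)}(Y')+b_{n-1}^{(2)}(W),
\]
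where the terms on the right are summed over components. This handles $n\ge3$, and the case $n=2$ is the hypothesis.

Now apply Proposition~\ref{prop:drop} for $n=\dim X,\dots,2$, each time to the piece just obtained. By Lemma~\ref{lem:equi} we can keep $\beta(\,\cdot\,/X)<\epsilon$ at every step.
\end{proof}

\section{Rational currents are dense}\label{sec:dense}

\subsection{From pieces to currents}

\begin{lem}\label{lem:conv}
Let $X$ be a special complex with $G=\pi_1X$ non-elementary hyperbolic. Let $Y_n$ be pieces with $\beta(Y_n/X)\to0$, and put $H_n=\pi_1Y_n$. Then $H_n$ is infinite for large $n$, and $c_n\eta_{H_n}\to\eta_G$ for suitable $c_n>0$.
\end{lem}

\begin{proof}
Fix $x_0\in V\widetilde X$ and put $F_n=F_{Y_n}(x_0)$. By Lemma~\ref{lem:equi}, $\#(F_n\triangle\gamma F_n)/\#F_n\to0$ for every $\gamma\in G$. Since $G$ is torsion-free and not amenable, $H_n$ is infinite for large $n$.

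Let $p_n$ be the distribution of $g\Lambda H_n$, for $gH_n$ uniform in $F_n$. Any limit point $p$ of $(p_n)$ is an invariant probability measure on the compact space of nonempty closed subsets of $\partial G$. Lemma~\ref{lem:rigid}, applied with $S=\partial G$ and with $B$ distributed according to $p$, shows that $p=\eta_G$. So $p_n(f)\to f(\partial G)$ for each $f\in C_c(\CG)$.

Let $f$ be supported in $K_r$. A convex subcomplex of $\widetilde X$ whose limit set belongs to $K_r$ meets a ball about $x_0$ whose radius depends only on $r$. Hence every coset with $f(g\Lambda H_n)\ne0$ lies in $F_{Y_n}(x)$ for some $x$ in this ball. By Lemma~\ref{lem:equi}, only $o(\#F_n)$ of these cosets lie outside $F_n$. Thus $\eta_{H_n}(f)/\#F_n-p_n(f)\to0$, and we may take $c_n=1/\#F_n$.
\end{proof}

\subsection{The $L^2$-obstruction}

We need L\"uck's determinant bound \cite[Theorem~13.3]{Lu}: if $H$ is residually finite and $B$ is a matrix over $\Z H$, then the spectral measure $\sigma$ of $B^*B$ satisfies $\int_{(0,\infty)}\log t\,d\sigma(t)\ge0$.

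\begin{prop}\label{prop:obstr}
If $\eta_G\in\FG$, then $b_2^{(2)}(L)=0$ for every quasiconvex $L\le G$.
\end{prop}

\begin{proof}
Let $c_n\eta_{H_n}\to\eta_G$ with $H_n$ free, and take $F_n\subseteq G/H_n$ as in Lemma~\ref{lem:folner}. The set $U_n=\{u\in G:u^{-1}H_n\in F_n\}$ is a union of $\#F_n$ cosets $H_nu$. For each finite $E\subseteq G$, the proportion of these cosets with $uE\subseteq U_n$ tends to $1$.

The group $L$ is hyperbolic, so $\Z$ has a resolution by finitely generated free $\Z L$-modules. Inducing it to $G$ gives a free resolution $P_i=(\Z G)^{m_i}$ of $\Z[G/L]$. The differentials extend to the spaces $\ell^2(G)^{m_i}$, and
\[
b_2^{(2)}(L)=\dim_G\ker\partial_2-\dim_G\overline{\im\partial_3}.
\]
Let $B_n$ be the restriction of $\partial_2$ to $V_n=\ell^2(U_n)^{m_2}$. It is given by a finite matrix over $\Z H_n$.

Let $\sigma_n$ be the spectral measure of $B_n^*B_n$ over $H_n$, divided by $\#F_n$. Let $\sigma$ be the spectral measure of $\partial_2^*\partial_2$ over $G$. These measures have mass $m_2$ and are supported in $[0,C]$, where $C=\max(1,\|\partial_2\|^2)$. By the almost invariance of $U_n$, the moments of $\sigma_n$ converge to those of $\sigma$. The determinant bound gives $\sigma_n((0,t))\le m_2\log C/|\log t|$ for $0<t<1$. Since $\sigma(\{0\})\le\liminf\sigma_n([0,t))$, letting $t\to0$ yields
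\[
\dim_G\ker\partial_2\le\liminf_n\frac{\dim_{H_n}\ker B_n}{\#F_n}.
\]

The module $\Z[G/L]$ is free over $\Z$, so it has projective dimension at most $1$ over the group ring of the free group $H_n$. Hence $\mathrm{id}=\partial_3h_2+h_1\partial_2$ on $P_2$, for some $\Z H_n$-linear maps $h_1,h_2$. Each $h_i$ is $\ell^2$-bounded on chains supported in finitely many $H_n$-cosets. So the identity extends to $V_n$, and $\ker B_n\subseteq\im\partial_3$.

The orthogonal projection onto $\ker B_n$ is therefore dominated by the $G$-equivariant projection onto $\overline{\im\partial_3}$. Sum the diagonal entries of both projections over representatives of the $H_n$-orbits of basis vectors of $V_n$. This gives $\dim_{H_n}\ker B_n\le\#F_n\cdot\dim_G\overline{\im\partial_3}$. Hence $b_2^{(2)}(L)=0$.
\end{proof}

\subsection{The density theorem}

\begin{thm}\label{thm:main}
Let $G$ be a non-elementary hyperbolic group. Consider the conditions:
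\begin{enumerate}
\item free rational currents are dense in $\SC(G)$;
\item $\eta_G$ is a limit of free rational currents;
\item $b_2^{(2)}(H)=0$ for every quasiconvex subgroup $H\le G$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $G$ is virtually compact special, in particular if it acts geometrically on a CAT(0) cube complex, then all three conditions are equivalent.
\end{thm}

\begin{proof}
Theorem~\ref{thm:reduce} and Proposition~\ref{prop:obstr} give the first assertion. Now assume (3), and let $G_0=\pi_1X$ have finite index in $G$, with $X$ special. Fundamental groups of pieces of $X$ are quasiconvex in $G$. By Theorem~\ref{thm:pieces} and Lemma~\ref{lem:conv}, the unit mass at $\partial G_0=\partial G$ lies in $\mathcal F(G_0)$. Applying $\iota_{G_0}$ gives (2).
\end{proof}

\begin{cor}\label{cor:examples}
Let $G$ be non-elementary hyperbolic. Free rational currents are dense in $\SC(G)$ in each of the following cases:
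\begin{enumerate}
\item $G$ is a convex cocompact subgroup of $\mathrm{PSL}_2(\mathbb C)$, for instance the fundamental group of a closed orientable hyperbolic $3$-manifold;
\item $G$ is virtually compact special, $\cd G\le2$ and $b_2^{(2)}(G)=0$;
\item $G=F_N\rtimes\Z$, or $G$ is a one-relator group with torsion.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), $G$ is virtually compact special by work of Kahn--Markovic, Bergeron--Wise, Wise and Agol; see \cite{AFW}. By Scott's core theorem, a nontrivial finitely generated torsion-free subgroup is the fundamental group of a compact orientable irreducible $3$-manifold. Its second $L^2$-Betti number vanishes by the Lott--L\"uck formula \cite[Theorem~4.1]{Lu}. Passing to finite index handles subgroups with torsion, so Theorem~\ref{thm:main} applies.

In case (2), repeat the proof of Theorem~\ref{thm:main}, using the second case of Theorem~\ref{thm:pieces}. The groups in (3) satisfy (2): see \cite{HaW} and \cite[Theorem~1.39]{Lu} for $F_N\rtimes\Z$, and \cite{Wi,DL} for one-relator groups with torsion.
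\end{proof}

For virtually compact special groups with $\cd G\le 2$, the condition $b_2^{(2)}(G)=0$ is equivalent to coherence \cite{FLS}. The preprint \cite{OAI} asserts that every hyperbolic one-relator group is virtually compact special. Granting this, case (2) covers all non-elementary ones.

\section{Non-density in the presence of property (T)}\label{sec:non}

\subsection{Rational currents need not be dense in their span}

\begin{thm}\label{thm:T}
Let $G$ be an infinite hyperbolic group with property (T), and let $g\in G$ have infinite order. Then $\eta_G+\eta_{\langle g\rangle}$ is not a limit of rational currents.
\end{thm}

\begin{proof}
Suppose that $c_n\eta_{H_n}\to\eta_G+\eta_{\langle g\rangle}$. Apply Lemma~\ref{lem:folner} to a compact neighborhood of $\partial G$ that contains no two-point set. The normalized indicator functions of the sets $F_n$ are asymptotically invariant unit vectors in $\ell^2(G/H_n)$. By property (T), $H_n$ has finite index for large $n$. Then $c_n\eta_{H_n}$ is a multiple of $\eta_G$, and so is the limit, which is absurd.
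\end{proof}

\subsection{The span need not be dense}

\begin{lem}\label{lem:code}
Suppose that $G$ has a quasiconvex subgroup $J=L*\langle t\rangle$, with $L$ and $\langle t\rangle$ infinite, and that finite sums of rational currents are dense in $\SC(G)$. Let $L$ act on a standard probability space $(\Theta,m)$, preserving $m$, and let $O\subseteq\Theta$ be Borel. Then there are finite sums of rational currents $\nu_i$ and vectors $v_i\in L^2(\nu_i)$ such that
\[
\langle lv_i,v_i\rangle\to m(lO\cap O)-m(O)^2\quad\text{for every }l\in L.
\]
\end{lem}

\begin{proof}
Extend the action to $J$ by letting $t$ act trivially. Form the Cayley graph of $J$ using $t$ and a finite generating set of $L$. For $\theta\in\Theta$, delete every edge $(x,xt)$ with $x^{-1}\theta\notin O$. This construction is $J$-equivariant, and each $t$-line is either kept or deleted entirely. Every $t$-edge separates the Cayley graph, so the remaining components $Z$ are convex. Each of them contains a coset of $L$, so $\#\Lambda Z\ge2$. Put
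\[
\mu_J=\int_\Theta\sum_Z\delta_{\Lambda Z}\,dm(\theta).
\]
For each $\theta$, the components with $\Lambda Z$ in a given compact set are disjoint and meet a fixed ball. So $\mu_J\in\SC(J)$. Let $\mu=\iota_J(\mu_J)$.

Let $S(\theta)$ be the limit set of the component containing $L$. The map $S$ is $L$-equivariant, and $S_*m\le\mu$. Also $t^{+\infty}\in S(\theta)$ if and only if $\theta\in O$. Let $\chi$ be the indicator function of the set of elements of $\CG$ containing $t^{+\infty}$, and put
\[
v=(\chi-m(O))\sqrt{\frac{dS_*m}{d\mu}}\in L^2(\mu).
\]
The density is $L$-invariant, so $\langle lv,v\rangle=m(lO\cap O)-m(O)^2$.

Approximate $v$ in $L^2(\mu)$ by functions $f\in C_c(\CG)$. For each such $f$ and each $l$, the coefficient $\langle lf,f\rangle_{L^2(\nu)}$ is continuous in $\nu$. Approximating $\mu$ by finite sums of rational currents and taking a diagonal sequence proves the lemma.
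\end{proof}

\begin{prop}\label{prop:span}
Let $G$ have a quasiconvex subgroup $L*\langle t\rangle$ with $\langle t\rangle$ infinite. Suppose that one of the following holds:
\begin{enumerate}
\item $L$ has property (T) and a finite-dimensional unitary representation with infinite image;
\item $L$ has an infinite normal subgroup $N$ with property (T), and $L/N$ is not residually finite.
\end{enumerate}
Then finite sums of rational currents are not dense in $\SC(G)$.
\end{prop}

\begin{proof}
Assume that they are dense. Each $L^2(\nu_i)$ in Lemma~\ref{lem:code} is the permutation representation on the set of atoms of $\nu_i$.

(1) Let $\Theta$ be the closure of the image of $L$, with Haar measure $m$. It is a compact Lie group with nontrivial identity component $\Theta^0$. Take $O\subseteq\Theta^0$ with $m(O)=m(\Theta^0)/2$. The vector $1_O-m(O)$ is not fixed by $\Theta^0$, and the closed span of its $L$-orbit is $\Theta$-invariant. By the Peter--Weyl theorem this span contains a finite-dimensional irreducible representation $\rho$ that is nontrivial on $\Theta^0$. In particular $\rho(L)$ is infinite.

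By Lemma~\ref{lem:code}, $\rho$ is weakly contained in a direct sum of representations $\ell^2(L/L')$. For a group with property (T), weak containment of a finite-dimensional irreducible representation implies containment \cite[Theorem~1.2.5]{BHV}. So $\rho$ embeds in some $\ell^2(L/L')$. If $(e_j)$ is an orthonormal basis of its image, then $\sum_j|e_j|^2$ is a nonzero invariant summable function on $L/L'$. Hence $L/L'$ is finite, and so is $\rho(L)$. This is a contradiction.

(2) Let $\Theta=\{0,1\}^{L/N}$ with the uniform product measure, and let $O=\{\theta:\theta(1)=1\}$. Then $\langle lv_i,v_i\rangle$ tends to $1/4$ for $l\in N$, and to $0$ for $l\notin N$. By property (T) there are $N$-fixed vectors $w_i\in L^2(\nu_i)$ with $\|v_i-w_i\|\to0$.

The vector $w_i$ is supported on atoms $S$ with finite $N$-orbit. Such an $S$ is invariant under a finite-index subgroup of $N$, so it contains $\Lambda N=\Lambda L$. Only finitely many atoms of $\nu_i$ contain $\Lambda L$, and $L$ permutes them. Thus $L$ acts on the $N$-fixed vectors through a finite quotient of $L/N$.

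Choose $l\notin N$ that dies in every finite quotient of $L/N$. Then $lw_i=w_i$, so $\langle lv_i,v_i\rangle\to1/4$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:span}
The $\mathbb R_{\ge0}$-linear span of the rational currents is not dense in $\SC(G)$ if $G$ is a cocompact lattice in $\Sp(n,1)$ with $n\ge3$. The same is true for some torsion-free hyperbolic groups of dimension $2$.
\end{thm}

\begin{proof}
Let $G$ be such a lattice. By the arithmeticity theorem of Corlette and Gromov--Schoen and the classification of arithmetic groups (see \cite{EK}), a conjugate of $G$ is commensurable with the group of integral isometries of a Hermitian form in $n+1$ variables. The form is defined over a totally definite quaternion algebra with totally real center $k$. It has signature $(n,1)$ at one real place and is definite at the others. Cocompactness forces $k\neq\Q$.

Diagonalize the form and keep three basis vectors spanning a subspace of signature $(2,1)$. The integral isometries of this subspace form a cocompact lattice in $\Sp(2,1)$. Let $L$ be its intersection with a torsion-free finite-index subgroup $G_0\le G$. Then $L$ has property (T) \cite{BHV}. It is quasiconvex of infinite index in $G_0$, because it acts cocompactly on a proper totally geodesic subspace. A second real place of $k$ embeds $L$ in the compact group $\Sp(3)$.

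Arzhantseva \cite{Ar} proved that an infinite-index quasiconvex subgroup $L$ of a non-elementary torsion-free hyperbolic group lies in a quasiconvex subgroup $L*\langle t\rangle$ with $t\neq1$. So Proposition~\ref{prop:span}(1) applies.

For the second statement, let $Q$ be a finitely presented group that is not residually finite. Ollivier and Wise \cite{OW} construct a torsion-free $2$-dimensional hyperbolic group $L$ with a nontrivial normal subgroup $N$ having property (T), such that $L/N\cong Q$. Apply Proposition~\ref{prop:span}(2) to $G=L*\Z$.
\end{proof}

\section{Open problems}\label{sec:problems}

\subsection{Cubulated groups with nonzero second $L^2$-Betti number}

If $b_2^{(2)}(G)>0$, as for closed hyperbolic $4$-manifold groups, Theorem~\ref{thm:main} shows that free subgroups do not suffice. When $G$ is cubulated, it has no infinite subgroup with property (T), so Section~\ref{sec:non} gives no obstruction.

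\begin{prob}
Are rational currents dense for every non-elementary cubulated hyperbolic group?
\end{prob}

Lemma~\ref{lem:code} relates this problem to the approximation of unitary representations by permutation representations. See \cite{FW} for positive results on properties FD and MD, including the case of $3$-manifold groups, and for related open questions.

\subsection{The span for groups with property (T)}

Proposition~\ref{prop:span} needs a subgroup of infinite index with property (T).

\begin{prob}
Is there an infinite hyperbolic group with property (T) for which the span of the rational currents is dense? What happens for cocompact lattices in $\Sp(2,1)$?
\end{prob}

\end{document}
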